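\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}

\title{Vanishing of D-solutions of the Navier-Stokes equations in a slab:
a proof by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The question whether homogeneous D-solutions of the steady Navier-Stokes
equations vanish goes back to Leray. For the slab $\R^2\times[0,1]$ with
Dirichlet boundary condition, it was answered positively by Carrillo, Pan,
Zhang and Zhao. We give a short proof of their theorem (Theorem \ref{slab}).
The equation is tested against one explicit divergence free field, made from
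the difference between the solution and a distant translate of it. The proof
needs no estimate of the pressure, no Bogovski\u{\i} operator and no regularity
theory. As supplements, we treat in a similar way the axially symmetric
periodic case, and the slab case with a slowly growing Dirichlet integral.
\end{abstract}

\section{Introduction}

This paper concerns the steady Navier-Stokes equations
\begin{equation}\label{NS}
(u\cdot\nabla)u+\nabla p-\Delta u=0,\qquad \nabla\cdot u=0
\qquad\text{in } D,
\end{equation}
in a noncompact three dimensional domain $D$. Solutions with
\begin{equation}\label{Dir}
\int_D|\nabla u|^2\,dx<\infty
\end{equation}
originate in the work of Leray \cite{Le} and are known as D-solutions. They are
called homogeneous if they vanish on $\partial D$ and at infinity. The basic
question is the following.

\medskip
\centerline{\it Must every homogeneous D-solution vanish identically?}
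\medskip

The analogous question in $\R^2$ was settled by Gilbarg and Weinberger
\cite{GW}. In $\R^3$, as far as we know, the answer is available only under
further hypotheses, such as $u\in L^{9/2}$ (Galdi \cite{Ga}, Theorem X.9.5).
Asymptotics in layer-like domains were studied under weighted assumptions by
Pileckas \cite{Pi}. For the slab, the question was settled by Carrillo, Pan,
Zhang and Zhao in Theorem 1.1 of \cite{CPZZ}. Our main purpose is to give a
simpler proof of that theorem, which reads as follows.

\begin{theorem}\label{slab}
Let $u$ be a smooth, bounded solution of \eqref{NS} in $D=\R^2\times[0,1]$
such that
\begin{equation}\label{BC}
u|_{x_3=0}=u|_{x_3=1}=0.
\end{equation}
If \eqref{Dir} holds, then $u\equiv0$.
\end{theorem}

\begin{remark}
The difficulty is the pressure term which appears when \eqref{NS} is tested
against a cut-off of $u$. In \cite{CPZZ}, the equation $\nabla\cdot V=f$ is
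solved on a cylinder of radius $R$ by rescaling Bogovski\u{\i}'s operator
\cite{Bo}. This yields an $L^2$ bound of order $R$ for the oscillation of $p$,
which is then inserted into the local energy identity. Tsai (\cite{Ts}, Theorem
1.4) weakened the hypotheses by combining that operator on annuli with local
estimates for the Stokes system. Bang, Gui, Wang and Xie \cite{BGWX} combined it
with differential inequalities of Saint-Venant type, and the extension to shear
thickening fluids by Han and Li \cite{HL} relies on it as well. The proof below
does not solve a divergence equation and does not estimate $p$. Apart from
calculus, it uses only the Cauchy-Schwarz and Minkowski inequalities and the
Poincar\'e inequality on an interval.
\end{remark}

Two other results of \cite{CPZZ} have similarly short proofs. They are not
needed for Theorem \ref{slab}. The first is Theorem 1.3 there. In cylindrical
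coordinates $(r,\theta,z)$, a field $u=u^re_r+u^\theta e_\theta+u^ze_z$ is
axially symmetric if $u^r,u^\theta,u^z$ do not depend on $\theta$.

\begin{theorem}\label{per}
Let $u$ be a smooth, axially symmetric solution of \eqref{NS} in
$D=\R^2\times S^1$, where $S^1=\R/2\pi\mathbb{Z}$. If \eqref{Dir} holds and
$u\to0$ as $r\to\infty$, then $u\equiv0$.
\end{theorem}

The second allows the Dirichlet integral in the slab to diverge.

\begin{theorem}\label{growth}
Let $u$ be a smooth, bounded solution of \eqref{NS}, \eqref{BC} in
$\R^2\times[0,1]$, and let $E(R)$ be the integral of $|\nabla u|^2$ over
$\{r<R\}$. There is $\alpha>0$, depending only on $\|u\|_{L^\infty}$, such that
$\liminf_{R\to\infty}R^{-\alpha}E(R)=0$ implies $u\equiv0$.
\end{theorem}

\begin{remark}
The hypotheses of Theorem 1.4 in \cite{CPZZ} imply that $u$ is bounded and
$E(R)=O(\ln R)$, so Theorem \ref{growth} contains that result. Stronger
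versions of Theorems \ref{per} and \ref{growth} are proved in \cite{BGWX} by
means of Bogovski\u{\i}'s operator. Only the proofs are at issue here.
\end{remark}

Here is the idea behind Theorem \ref{slab}. The pressure drops out if the test
field is divergence free, vanishes on the boundary and has bounded support.
One would get such a field by cutting off a vector potential of $u$ that
vanishes on both walls, but no such potential with good bounds is in sight.
The derivative $\partial_1u=\curl(u\times e_1)$, however, comes with one.
Integrating in $x_1$, we get one for $u-u(\cdot+2Re_1)$. It has size $O(R)$ in
$H^1$, which is offset by the gradient of a cut-off at scale $R$. The unwanted
translate moves off to infinity as $R\to\infty$ and contributes nothing.

Several ingredients are classical. Cutting off a vector potential is the device
used by Leray \cite{Le} and Hopf \cite{Ho} to extend boundary data. The
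potential \eqref{A} is an instance of the homotopy formula behind the
Poincar\'e lemma. It is also well known that the energy identity follows once a
finite energy solution can be approximated by compactly supported divergence
free fields. This approximation problem, whose answer depends on the domain,
was studied by Heywood \cite{He} and by Ladyzhenskaya and Solonnikov \cite{LS};
see also Chapter III of \cite{Ga}. No result of that theory is used here. Our
contribution is the explicit test field \eqref{v} built from a distant
translate, which we have not seen used for this problem.

We end with notation. We write $x=(x',x_3)=(x',z)$, $r=|x'|$, $e_1=(1,0,0)$,
$w=\curl u$ and $D_R=D\cap\{r<R\}$, and always take $R\ge1$. Fix a smooth
function $\phi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$, and set $\phi_R=\phi(r/R)$. The letter $C$ denotes absolute
constants. In particular
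\begin{equation}\label{cut}
|\nabla\phi_R|+|\nabla^2\phi_R|\le C/R.
\end{equation}
Sections 2, 3 and 4 contain the proofs of Theorems \ref{slab}, \ref{per} and
\ref{growth}, in that order.

\section{Proof of Theorem \ref{slab}}

In this section $D=\R^2\times[0,1]$.

\subsection{A divergence free test field}

\begin{lemma}\label{test}
Let $u$ be a smooth divergence free field in $D$ satisfying \eqref{BC}. For
each $R\ge1$ there is a smooth divergence free field $v_R$ in $D$, vanishing on
$\partial D$ and outside $D_{2R}$, such that
\begin{equation}\label{prop}
u-v_R=u(\cdot+2Re_1)\ \text{ in } D_R,\qquad
\|v_R\|_{H^1(D)}\le C\|u\|_{H^1(D_{4R})}.
\end{equation}
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{A}
A(x)=\int_0^{2R}e_1\times u(x+te_1)\,dt .
\end{equation}
Since $\curl(e_1\times u)=(\nabla\cdot u)e_1-\partial_1u=-\partial_1u$, we have
$\curl A=u-u(\cdot+2Re_1)$. Define
\begin{equation}\label{v}
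v_R=\curl(\phi_RA)=\phi_R\big(u-u(\cdot+2Re_1)\big)+\nabla\phi_R\times A .
\end{equation}
This field is divergence free and vanishes outside $D_{2R}$. It vanishes on
$\partial D$ because $u$, its horizontal translates, and hence $A$ do. The
identity in \eqref{prop} holds because $\phi_R=1$ in $D_R$. Finally,
Minkowski's inequality gives $\|A\|_{H^1(D_{2R})}\le2R\|u\|_{H^1(D_{4R})}$. By
\eqref{cut}, both terms on the right of \eqref{v} therefore have $H^1$ norm at
most $C\|u\|_{H^1(D_{4R})}$.
\end{proof}

\subsection{Vanishing of $\boldsymbol{u}$}

By \eqref{BC} and the Poincar\'e inequality in $x_3$, \eqref{Dir} implies
$u\in H^1(D)$. Write the equation as
\begin{equation}\label{Lamb}
-\Delta u+w\times u+\nabla\big(p+\tfrac12|u|^2\big)=0,
\end{equation}
and for $G\subset D$ set
\[
L_G(v)=\int_G\big(\nabla u:\nabla v+(w\times u)\cdot v\big)\,dx .
\]
Let $M=1+2\|u\|_{L^\infty}$. Since $(w\times u)\cdot u=0$ and
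$|w|\le2|\nabla u|$, we have
\begin{equation}\label{L}
L_G(u)=\int_G|\nabla u|^2dx,\qquad
|L_G(v)|\le M\|\nabla u\|_{L^2(G)}\|v\|_{H^1(G)} .
\end{equation}

Multiply \eqref{Lamb} by the field $v_R$ of Lemma \ref{test} and integrate by
parts. As $v_R$ is divergence free, has bounded support and vanishes on
$\partial D$, we get $L_D(v_R)=0$. Also, the translate of $D_R$ by $2Re_1$ lies
in $D\setminus D_R$. Hence \eqref{L} and \eqref{prop} give
\begin{align*}
\int_D|\nabla u|^2dx
&=L_D(u-v_R)
 =L_{D_R}\big(u(\cdot+2Re_1)\big)+L_{D\setminus D_R}(u-v_R)\\
&\le M\|\nabla u\|_{L^2(D)}\|u\|_{H^1(D\setminus D_R)}
   +CM\|\nabla u\|_{L^2(D\setminus D_R)}\|u\|_{H^1(D)} .
\end{align*}
Because $u\in H^1(D)$, the right side tends to $0$ as $R\to\infty$. Thus
$\nabla u=0$, and $u\equiv0$ by \eqref{BC}. This proves Theorem \ref{slab}.
\qed

\begin{remark}
As in \cite{Ts} and \cite{BGWX}, the boundedness of $u$ can be dropped. Use the
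embedding $H^1(D)\subset L^4(D)$ and bound $\int_G(w\times u)\cdot v\,dx$ by
$\|w\|_{L^2(G)}\|u\|_{L^4(D)}\|v\|_{L^4(G)}$. The nonlinear term then
contributes to the last display at most
\[
C\|u\|_{H^1(D)}^2\big(\|u\|_{L^4(D\setminus D_R)}
+\|\nabla u\|_{L^2(D\setminus D_R)}\big),
\]
which again tends to $0$.
\end{remark}

\section{Proof of Theorem \ref{per}}

Now $D=\R^2\times S^1$. The field $u$ is continuous and tends to $0$ at
infinity, so it is bounded, and \eqref{Lamb}, \eqref{L} remain valid.

The pressure is periodic even if this is not assumed. Indeed, $\nabla p$ is
periodic, so $p(x',z+2\pi)-p(x',z)$ is a constant $c$. Multiplying the third
component of \eqref{NS} by $\phi_R$ and integrating over a period, we find
\[
c\int_{\R^2}\phi_R\,dx'=\int_D(u^zu-\nabla u^z)\cdot\nabla\phi_R\,dx=O(R).
\]
Since $\int_{\R^2}\phi_R\,dx'\ge\pi R^2$, this forces $c=0$.

We use an observation from \cite{CPZZ}. As $\partial_r(ru^r)+\partial_z(ru^z)=0$,
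the quantity $r\int_{-\pi}^{\pi}u^r\,dz$ does not depend on $r$, and it is zero
at $r=0$. So $u^r$ has mean zero in $z$, and
\[
\psi(r,z)=\int_0^zu^r(r,s)\,ds
\]
is periodic in $z$. Put $G=D_{2R}\setminus D_R$ and
$\delta_R=\|\nabla u\|_{L^2(G)}$. The Poincar\'e inequality in $z$ gives
$\|u^r\|_{L^2(G)}\le\delta_R$. Together with $|\partial_ru^r|\le|\nabla u|$,
this yields $\|\psi\|_{H^1(G)}\le C\delta_R$.

The field $v=\phi_Ru-(\partial_r\phi_R)\psi\,e_z$ is smooth and periodic and
has bounded support in $D$. It is divergence free because
$\partial_z\psi=u^r$. Testing \eqref{Lamb} against it gives $L_D(v)=0$, that
is,
\[
\int_D\phi_R|\nabla u|^2dx
=-\int_G(\partial_r\phi_R)\,\partial_ru\cdot u\,dx
+L_G\big((\partial_r\phi_R)\psi\,e_z\big).
\]
By \eqref{cut}, \eqref{L} and $|G|\le CR^2$, the right side is at most
$C\|u\|_{L^\infty}\delta_R+CM\delta_R^2/R$. By \eqref{Dir}, $\delta_R\to0$ as
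$R\to\infty$. Hence $u$ is constant, and it is $0$ since it vanishes at
infinity. \qed

\section{Proof of Theorem \ref{growth}}

We return to $D=\R^2\times[0,1]$ and the notation of Section 2. Neither Lemma
\ref{test} nor the identity $L_D(v_R)=0$ used \eqref{Dir}. Therefore
\[
E(R)=L_{D_R}(u)-L_D(v_R)
=L_{D_R}\big(u(\cdot+2Re_1)\big)-L_{D_{2R}\setminus D_R}(v_R).
\]
The translate of $D_R$ by $2Re_1$ lies in $D_{4R}\setminus D_R$. By \eqref{L},
\eqref{prop} and the Poincar\'e inequality in $x_3$,
\[
E(R)\le CM\,E(4R)^{1/2}\big(E(4R)-E(R)\big)^{1/2}
\le\tfrac12E(4R)+K\big(E(4R)-E(R)\big),
\]
where $K=C^2M^2/2$. Define $\alpha>0$ by $4^\alpha=(K+1)/(K+\frac12)$. Then
$E(4R)\ge4^\alpha E(R)$ for all $R\ge1$. If $E(R_0)>0$ for some $R_0\ge1$,
iteration and the monotonicity of $E$ give
$E(R)\ge E(R_0)\,(R/(4R_0))^\alpha$ for all $R\ge R_0$, contrary to the
hypothesis. So $\nabla u=0$, and $u\equiv0$ by \eqref{BC}. \qed

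\end{document}
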